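\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\cS{\mathcal S}
\def\cK{\mathcal K}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\cB{\mathcal B}
\def\cG{\mathcal G}
\def\one{\mathbf 1}
\def\tU{\widetilde U}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{Minimal time for the bilinear control of Schr\"odinger equations:\\
an obstruction in every time and a logarithmic law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum particle in a smooth subquadratic potential $V$ on $\R^N$ is steered by a uniform electric field of unrestricted size. Beauchard, Coron and Teismann proved that approximate controllability fails in small time. We prove that it fails in every fixed time, for every such $V$ and every initial state, even if Coulomb singularities are added. We then measure the obstruction. The largest exponential rate at which a state can be spread in phase space is exactly the Lyapunov exponent $\lambda$ of a linear switched system, built from the large-scale averages of $V''$. Joining all pairs of states of size $R$, up to an error $\epsilon$, requires a time at least $(1/\lambda-o(1))\log(R/\epsilon)$. For an open and dense set of traps, a time $C\log(R/\epsilon)$ is sufficient.
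\end{abstract}

\section{Introduction}

\subsection{Main results}

This article is about the time needed to control the equation
\begin{equation}\label{Schro}
i\partial_t\psi=\Big(-\frac12\Delta+V(x)-\langle E(t),x\rangle\Big)\psi,\qquad x\in\R^N,\qquad \psi(0)=\psi_0 .
\end{equation}
The state lies on the unit sphere $\cS$ of $L^2(\R^N,\C)$. The control $E$ is any piecewise continuous function with values in $\R^N$; no bound is imposed on it. The potential is real, and throughout the article
\begin{equation}\label{AssV}
V\in C^\infty(\R^N),\qquad \partial^\alpha V\in L^\infty(\R^N)\quad\text{for } |\alpha|\geqslant2 .
\end{equation}
We use the following well-posedness result \cite{Fuj1,Fuj2,Carles}, in which $\Sigma^k$ is the space with norm $\sum_{|\alpha|+|\beta|\leqslant k}\|x^\alpha\partial^\beta\phi\|_{L^2}$.

\begin{Prop}\label{Prop:WP}
Let $W(t,x)$ be real, measurable, locally bounded and smooth in $x$, with $\partial_x^\alpha W$ bounded for each $|\alpha|\geqslant2$. Then $i\partial_t\phi=(-\frac12\Delta+W)\phi$ has a unitary propagator $U(t,s)$, and data in $\Sigma^k$ give solutions that are continuous with values in $\Sigma^k$. Moreover $\|U(t,s)\|_{L^1\to L^\infty}\leqslant C|t-s|^{-N/2}$ for $0<|t-s|\leqslant 1/C$, where $C$ depends only on $N$ and on the bounds for these derivatives.
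\end{Prop}

Let $U_E(t)\psi_0$ be the solution of \eqref{Schro}, and set
\begin{align*}
\cR_T(\psi_0)&:=\text{closure in $L^2$ of }\{U_E(t)\psi_0\,;\ 0\leqslant t\leqslant T,\ E\text{ arbitrary}\},\\
T_\epsilon(\psi_0,\psi_f)&:=\inf\{T\geqslant0\,;\ \|U_E(T)\psi_0-\psi_f\|_{L^2}<\epsilon\text{ for some }E\}.
\end{align*}
Under generic spectral assumptions, $T_\epsilon(\psi_0,\psi_f)$ is finite \cite{BCCS}. The main theorem of Beauchard, Coron and Teismann \cite{BCT1} states that $\psi_f\notin\cR_T(\psi_0)$ if $\psi_0$ is an isotropic Gaussian, $|\psi_f|$ is not Gaussian, and $T$ is small. They left open the characterization of the time required for $\epsilon$-approximate controllability.

Our first result covers all states and all times. For $z=(q,p)\in\R^{2N}$, let $\cT_z\phi(x):=e^{i\langle p,x\rangle}\phi(x-q)$, and let $\HH$ be the group of the operators $e^{i\theta}\cT_z$, $\theta\in\R$.

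\begin{thm}\label{thm:1}
Let $V$ satisfy \eqref{AssV} and let $\psi_0\in\cS$.
\begin{enumerate}
\item[(i)] For every $\psi_f\in\cS$, $\ \lim_{T\to0^+}\dist(\psi_f,\cR_T(\psi_0))=\dist(\psi_f,\HH\psi_0)$. This number is positive if and only if $\psi_f\notin\HH\psi_0$.
\item[(ii)] For every $T>0$, the set $\cR_T(\psi_0)$ is nowhere dense in $\cS$, and
$$\sup_{\psi_f\in\cS}\dist(\psi_f,\cR_T(\psi_0))=\sqrt2 .$$
\end{enumerate}
Both statements remain true if one adds to $V$ a real potential $Y\in L^p(\R^N)$, with $\max(1,N/2)<p<\infty$.
\end{thm}

Thus the minimal time for approximate controllability is always $+\infty$, and by Baire's theorem a generic target belongs to no $\cR_T(\psi_0)$. The last sentence of the theorem covers finite sums of Coulomb potentials in $\R^3$.

The question is therefore how the time grows with the size of the states and with the accuracy. We measure size by the spread in phase space,
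$$\sigma(\psi):=\inf_{g\in\HH}\big(\|xg\psi\|_{L^2}^2+\|\nabla g\psi\|_{L^2}^2\big)^{1/2}\in[\sqrt N,+\infty],\qquad\psi\in\cS .$$
Its square is the sum of the variances of position and momentum. We also set
\begin{align*}
\sigma_\epsilon(\psi)&:=\inf\{\sigma(\phi)\,;\ \phi\in\cS,\ \|\phi-\psi\|_{L^2}\leqslant\epsilon\},\\
\mathbf T(R,\epsilon)&:=\sup\{T_\epsilon(\psi_0,\psi_f)\,;\ \sigma(\psi_0)\leqslant R,\ \sigma(\psi_f)\leqslant R\}.
\end{align*}
For $\epsilon>0$, the function $\sigma_\epsilon$ is finite on all of $\cS$.

Consider all the limits of averages of the Hessian $V''$ over sequences of balls, with arbitrary centers and with radii tending to infinity. Let $\cK$ be their convex hull, a nonempty compact set of symmetric matrices. We associate with it the linear control system
\begin{equation}\label{lin}
\dot S=A_{K(t)}S,\qquad S(0)=I_{2N},\qquad A_K:=\begin{pmatrix}0&I_N\\-K&0\end{pmatrix},\qquad K(t)\in\cK .
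\end{equation}
Let $\Gamma(t)$ be the supremum of $\|S(t)\|$ over piecewise continuous $K(\cdot)$. Since $\Gamma\geqslant1$ is submultiplicative, we may define
$$\lambda:=\lim_{t\to\infty}\frac{\log\Gamma(t)}t=\inf_{t>0}\frac{\log\Gamma(t)}t\in[0,\infty).$$

\begin{thm}\label{thm:2}
Let $V$ satisfy \eqref{AssV}.
\begin{enumerate}
\item[(i)] For every $\mu>\lambda$ there exists $C>0$ such that, for all $E$, $\psi_0\in\cS$, $t\geqslant0$ and $\epsilon\geqslant0$,
\begin{equation}\label{speed}
\sigma_\epsilon(U_E(t)\psi_0)\leqslant Ce^{\mu t}\sigma_\epsilon(\psi_0),
\end{equation}
and, for all $R\geqslant R_0(N)$ and $0<\epsilon\leqslant1/3$,
\begin{equation}\label{lower}
\mathbf T(R,\epsilon)\geqslant\frac1\mu\log\frac R\epsilon-C .
\end{equation}
\item[(ii)] The rate $\lambda$ is exact: for every $\psi_0\in\cS$ and $0<\epsilon<\sqrt2$,
$$\lim_{T\to\infty}\frac1T\log\Big(\sup_E\sigma_\epsilon(U_E(T)\psi_0)\Big)=\lambda .$$
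\end{enumerate}
\end{thm}

Our main result is that the logarithm in \eqref{lower} is, in general, the true order of the minimal time. We call $V$ a \emph{trap} if it satisfies \eqref{AssV} and $V(x)\geqslant c|x|^2-C$ for some $c,C>0$. We say that the \emph{rank condition} holds if the matrices $A_K$, $K\in\cK$, generate the Lie algebra $\mathfrak{sp}(2N,\R)$. With $\Delta_hV:=V(\cdot+h)-V$, we call $\ell\geqslant2$ an \emph{anharmonic scale} if
$$|\Delta_h^3V(a)|\geqslant\ell^{19/10}\qquad\text{for some }a,h\in\R^N\text{ with }|h|=\ell .$$
The exponent $19/10$ is chosen for convenience.

\begin{thm}\label{thm:3}
\begin{enumerate}
\item[(i)] Let $V$ be a trap satisfying the rank condition. Then $\lambda>0$, there are arbitrarily large anharmonic scales, and there exists $C>0$ such that, for $R\geqslant\sqrt N$ and $0<\epsilon\leqslant1/3$,
$$\mathbf T(R,\epsilon)\leqslant C\log\ell\qquad\text{for every anharmonic scale }\ell\geqslant(R/\epsilon)^C .$$
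\item[(ii)] If moreover $[r,r^2]$ contains an anharmonic scale for every large $r$, then, with another constant $C$,
\begin{equation}\label{upper}
\mathbf T(R,\epsilon)\leqslant C\log\frac R\epsilon .
\end{equation}
\item[(iii)] The assumptions of (i) and (ii) hold on a set of traps that is open and dense for the seminorm $\|V''\|_\infty$.
\end{enumerate}
\end{thm}

These assumptions hold for the asymmetric well, equal to $k_\pm x^2/2$ for $\pm x\geqslant1$, with $0<k_-<k_+$. More generally, they hold for every trap that is homogeneous of degree $2$ outside a ball, and whose Hessians there do not lie in an affine hyperplane of the symmetric matrices (see Section \ref{sec:scales}).

For the traps of (ii), estimates \eqref{speed} and \eqref{upper} bound the minimal time of each individual target $\psi_f\in\cS$ from both sides. If $\sigma(\psi_0)<\infty$ and $0<\epsilon\leqslant 1/3$, then
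$$\frac1\mu\log\frac{\sigma_\epsilon(\psi_f)}{\sigma(\psi_0)}-C\ \leqslant\ T_\epsilon(\psi_0,\psi_f)\ \leqslant\ C\log\frac{\sigma(\psi_0)+\sigma_{\epsilon/2}(\psi_f)}\epsilon .$$

In dimension one we obtain a dichotomy for all traps, and exact asymptotics for dilated targets. Here $\cK=[k_-,k_+]$, where $k_-$ and $k_+$ are the lower and upper limits of $\frac{V'(x)-V'(y)}{x-y}$ as $|x-y|\to\infty$.

\begin{cor}\label{cor:1D}
Let $N=1$, let $V$ be a trap and let $0<\epsilon\leqslant1/3$. Then
$$\liminf_{R\to\infty}\frac{\mathbf T(R,\epsilon)}{\log R}<\infty\quad\Longleftrightarrow\quad k_-<k_+ .$$
In this case, for all $\psi_0,\psi_1\in\cS$,
$$T_\epsilon\big(\psi_0,\ r^{-1/2}\psi_1(\cdot/r)\big)\sim\frac{|\log r|}\lambda\qquad\text{as }r\to0\text{ or }r\to\infty .$$
\end{cor}

We do not determine the best constant in \eqref{upper}, nor the order of $\mathbf T$ when $\lambda=0$. We also do not know whether the rank condition is necessary for \eqref{upper} when $N\geqslant2$.

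\subsection{Bibliographical comments}

\subsubsection{Obstructions}

The closest works are \cite{BCT1} and its sequel \cite{BCT2}. The latter removes the restriction to Gaussian initial states and shows that the minimal time can be arbitrarily large. Theorem \ref{thm:1}(i) is a sharp form of their small-time result. Theorem \ref{thm:1}(ii) shows that the minimal time is in fact infinite, for every potential and every initial state. Beschastnyi, Boscain and Sigalotti \cite{BBS} found other small-time obstructions by the WKB method. Compactness was first used against bilinear controllability by Ball, Marsden and Slemrod \cite{BMS}. Their compactness requires a bound on the control, so it rules out exact controllability only.

\subsubsection{Fast control and estimates of the control time}

With other control potentials, small-time results are available: see Duca and Nersesyan \cite{DN}, and Beauchard and Pozzoli \cite{BP1,BP2}. For finite-dimensional systems with unbounded controls, the control time is estimated in \cite{AC,Chambrion,CM}. We know of no earlier two-sided estimate for \eqref{Schro}. In physics, state preparation by displacing an anharmonic well has been studied numerically \cite{GPRR,GR}, and squeezing is used to speed up quantum dynamics \cite{Burd}.

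\subsubsection{Origin of the tools}

The moving frame is classical (see \cite{Rouchon}), and following the controlled classical trajectory is the idea of \cite{BCT1}. Exponential bounds on the $\Sigma^k$ norms are studied in \cite{Carles}. The phase-space kernel estimate of Section \ref{sec:moments} is of the type proved by Koch and Tataru \cite{KT}. From \cite{BP1,BP2} we take the calculus of reachable operators, the use of dilations to gain time, and the transport of mass by a short free flight between two large phases. Isolating one frequency among the translates of a bounded function goes back to Beurling \cite{Beurling}.

\subsection{Notations}

We write $|\cdot|$ for the Euclidean norm, $\langle z\rangle:=(1+|z|^2)^{1/2}$, $\|\cdot\|$ for the $L^2$ norm or an operator norm, and $(\cdot,\cdot)$ for the $L^2$ product. We set $M:=\|V''\|_\infty$, $P:=-i\nabla$, $Z:=(x,P)$ and $\hat f(\xi):=\int e^{-i\xi s}f(s)ds$. The constants $c,C>0$ may change from line to line and never depend on the control.

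For $S\in\Sp:=\Sp(2N,\R)$, $\widehat S$ is a metaplectic operator over $S$, that is, a unitary operator with $\widehat S^{-1}Z\widehat S=SZ$. It is unique up to a phase, and locally it can be chosen strongly continuous in $S$. Linear changes of variables and propagators of quadratic Hamiltonians are metaplectic \cite[Chapter 4]{Folland}.

\section{Proof of Theorem \ref{thm:1}}

In a frame that follows a classical trajectory, the unbounded control $E$ is replaced by a potential that ranges over a bounded set. Section \ref{sec:frame} carries out this reduction. Section \ref{sec:relax} proves a converse, which is used throughout the article. The theorem is deduced in Section \ref{sec:proof1}.

\subsection{The moving frame}\label{sec:frame}

For $q\in\R^N$ let $V_q(x):=V(q+x)-V(q)-\langle\nabla V(q),x\rangle$. Let $\cP$ be the closed convex hull of the functions $V_q$, for locally uniform convergence. Every $W\in\cP$ is smooth and satisfies
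\begin{equation}\label{boundsP}
W(0)=0,\quad\nabla W(0)=0,\quad\|W''\|_\infty\leqslant M,\quad\|\partial^\alpha W\|_\infty\leqslant\|\partial^\alpha V\|_\infty\ \ (|\alpha|\geqslant2).
\end{equation}
A \emph{relaxed control} is a piecewise continuous map $t\mapsto W_t\in\cP$. We denote by $\tU_W(t)$ the propagator of $-\frac12\Delta+W_t$ from time $0$.

\begin{Prop}\label{Prop:frame}
Let $\Phi_t(z):=(q(t),\dot q(t))$, where $\ddot q+\nabla V(q)=E$ and $(q,\dot q)(0)=z$, and let $W_t:=V_{q(t)}$. Then
\begin{equation}\label{frame}
U_E(t)\cT_z=e^{i\theta(t)}\cT_{\Phi_t(z)}\tU_W(t),\qquad\theta(t):=\int_0^t\Big(\langle\nabla V(q),q\rangle-V(q)-\frac{|\dot q|^2}2\Big)ds .
\end{equation}
Moreover, for every $k$ there exists $C_k$ such that, for every relaxed control $W$,
\begin{equation}\label{Gronwall}
\|\tU_W(t)\phi\|_{\Sigma^k}\leqslant e^{C_kt}\|\phi\|_{\Sigma^k},\qquad t\geqslant0 .
\end{equation}
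\end{Prop}

\noindent\textbf{Proof of Proposition \ref{Prop:frame}:}
Inserting $\psi(t,x)=e^{i\theta+i\langle\dot q,x\rangle}\phi(t,x-q)$ into \eqref{Schro} gives, with $y=x-q$,
$$i\partial_t\phi=-\tfrac12\Delta\phi+\big[V(q+y)-\langle E-\ddot q,q+y\rangle+\dot\theta+\tfrac12|\dot q|^2\big]\phi ,$$
and the bracket equals $V_q(y)$. This proves \eqref{frame}.

By \eqref{boundsP}, $|\partial^\gamma W_t(x)|\leqslant C_\gamma\langle x\rangle$ for $|\gamma|\geqslant1$. Hence, for $|\alpha|+|\beta|\leqslant k$, the commutator $[x^\alpha\partial^\beta,-\frac12\Delta+W_t]$ is bounded from $\Sigma^k$ to $L^2$, uniformly in $W_t\in\cP$. Duhamel's formula and Gronwall's lemma give \eqref{Gronwall}. \hfill$\Box$

\subsection{Relaxed controls can be realized}\label{sec:relax}

\begin{Prop}\label{Prop:relax}
Let $T>0$, let $W$ be a relaxed control and let $g\in\HH$. There exist controls $E_j$ such that $U_{E_j}(T)\to g\,\tU_W(T)$ strongly.
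\end{Prop}

\noindent\textbf{Proof of Proposition \ref{Prop:relax}:}
Write $W^j\rightharpoonup W$ if $I^j_t(x):=\int_0^t(W^j_s-W_s)(x)\,ds$ tends to $0$ locally uniformly on $[0,T]\times\R^N$.

\textbf{Step 1: If $W^j\rightharpoonup W$, then $\tU_{W^j}(T)\to\tU_W(T)$ strongly.}
Let $\phi^j$ and $\phi$ be the solutions with the same Schwartz datum in $\cS$. We have $\frac d{dt}(\phi^j,\phi)=-i(\phi^j,(\partial_tI^j)\phi)$. An integration by parts gives
$$|(\phi^j(T),\phi(T))-1|\leqslant\|I^j_T\phi(T)\|+\int_0^T\big(\|\partial_t\phi^j\|\,\|I^j_t\phi\|+\|I^j_t\partial_t\phi\|\big)dt .$$
By \eqref{Gronwall}, $\partial_t\phi^j$ is bounded in $L^2$, and $\phi$, $\partial_t\phi$ are bounded in $\Sigma^2$. Since $|I^j_t(x)|\leqslant MT|x|^2$, the right-hand side tends to $0$ by dominated convergence.

\textbf{Step 2: Construction of the controls.}
The control $W$ is a limit of piecewise constant ones, whose values are finite convex combinations of the $V_q$. By switching rapidly between the terms of each combination, with time fractions equal to the weights, we get piecewise constant paths $q_j$ such that $V_{q_j(\cdot)}\rightharpoonup W$.

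Since $|V_q(x)|\leqslant M|x|^2/2$ for every $q$, this convergence survives any modification of $q_j$ on a set whose measure tends to $0$. Write $g=e^{i\theta_0}\cT_z$. We may thus take $q_j$ smooth, with $(q_j,\dot q_j)(0)=0$ and $(q_j,\dot q_j)(T)=z$, and we may still add to $q_j$ any $b\in C^\infty_c((0,T/j),\R^N)$.

The number $\theta(T)$ in \eqref{frame} is continuous along segments of such $b$. It is unbounded below, as one sees by taking $|b|\leqslant1$ rapidly oscillating. So we can arrange that $\theta(T)=\theta_0$ modulo $2\pi$. With $E_j:=\ddot q_j+\nabla V(q_j)$, the result follows from \eqref{frame} and Step 1. \hfill$\Box$

\subsection{Proof of the theorem}\label{sec:proof1}

\textbf{Step 1: Structure of the reachable set.}
Let $\mathcal C_T$ be the closure of the set of all $\tU_W(t)\psi_0$, where $t\leqslant T$ and $W$ is a relaxed control. Suppose first that $\psi_0\in\Sigma^2$. By \eqref{Gronwall}, $\mathcal C_T$ is bounded in $\Sigma^2$, hence compact in $L^2$. Also $\|\tU_W(t)\psi_0-\psi_0\|\leqslant Ct\|\psi_0\|_{\Sigma^2}$ for $t\leqslant1$, so $\mathcal C_T$ shrinks to $\{\psi_0\}$ as $T\to0$. By density and unitarity, both conclusions hold for every $\psi_0\in\cS$.

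If $\mathcal C\subset\cS$ is compact, then $\HH\mathcal C$ is closed, because $\cT_z\phi\to0$ weakly as $|z|\to\infty$, uniformly for $\phi\in\mathcal C$. Propositions \ref{Prop:frame} and \ref{Prop:relax} therefore give
$$\cR_T(\psi_0)=\HH\,\mathcal C_T .$$
This proves (i).

\textbf{Step 2: Proof of (ii).}
Let $f_n\in\cS$ satisfy $\|f_n\|_\infty\to0$. For $\phi\in L^1\cap L^2$ and $g\in\HH$ we have $|(g\phi,f_n)|\leqslant\|\phi\|_{L^1}\|f_n\|_\infty$. By density and the compactness of $\mathcal C_T$,
\begin{equation}\label{flat}
\sup\{|(\psi,f_n)|\,;\ \psi\in\cR_T(\psi_0)\}\longrightarrow0 .
\end{equation}
Hence $\dist(f_n,\cR_T(\psi_0))\to\sqrt2$. No point of $\cS$ is farther, since $\pm\psi_0\in\cR_T(\psi_0)$ by (i).

Now let $\psi\in\cS$, $\delta>0$ and $\psi_n:=(\psi+\delta f_n)/\|\psi+\delta f_n\|$. Then $\|\psi_n-\psi\|\leqslant2\delta$ and $(\psi_n,f_n)\to\delta(1+\delta^2)^{-1/2}$. By \eqref{flat}, $\psi_n\notin\cR_T(\psi_0)$ for large $n$. So this closed set has empty interior.

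\textbf{Step 3: Singular potentials.}
The dispersive estimate of Proposition \ref{Prop:WP} is uniform over relaxed controls. By \eqref{frame}, the one for $U_E$ is then uniform in $E$. So are the Strichartz estimates on $[0,T]$ for the non-endpoint admissible pair $(m,r):=(4p/N,\,2p/(p-1))$. H\"older's inequality gives
$$\|Yu\|_{L^{m'}(0,t;L^{r'})}\leqslant t^{1-N/(2p)}\|Y\|_{L^p}\|u\|_{L^m(0,t;L^r)} .$$
As in \cite{Yajima}, the propagator $U^Y_E$ for $V+Y$ is obtained from Duhamel's formula by a contraction in $C^0L^2\cap L^mL^r$, on intervals whose length does not depend on $E$. Subtracting two Duhamel formulas, we get, for $Y,Y'$ in a bounded subset of $L^p$,
$$\sup_E\|U^Y_E(t)-U^{Y'}_E(t)\|\leqslant Ct^{1-N/(2p)}\|Y-Y'\|_{L^p},\qquad0\leqslant t\leqslant T .$$
The choice $Y'=0$ proves (i) for $V+Y$. If $Y'\in C^\infty_c$, then $V+Y'$ satisfies \eqref{AssV}. Letting $Y'\to Y$ in $L^p$ proves \eqref{flat} for $V+Y$, and (ii) follows as in Step 2. \hfill$\Box$

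\section{Proof of Theorem \ref{thm:2}}

Two distant classical trajectories feel only averages of $V''$, so they separate at most at the rate $\lambda$ (Section \ref{sec:classical}). In Section \ref{sec:moments} we transfer this bound to wave functions. The rate is attained with quadratic relaxed controls (Section \ref{sec:proof2}).

\subsection{The classical flow}\label{sec:classical}

Let $V^L(x)$ be the average of $V$ over the ball $B(x,L)$. By \eqref{AssV} and the definition of $\cK$,
\begin{equation}\label{average}
\|\nabla V^L-\nabla V\|_\infty\leqslant ML,\qquad\eta(L):=\sup_x\dist\big((V^L)''(x),\cK\big)\underset{L\to\infty}\longrightarrow0 .
\end{equation}
The distance is taken in the Frobenius norm.

\begin{Prop}\label{Prop:classical}
(i) For every $K\in\cK$, the function $\frac12\langle Kx,x\rangle$ belongs to $\cP$.

(ii) For every $\mu>\lambda$ there exist $T_0,C>0$ such that, for all $E$, $z$ and $z_0$,
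$$|\Phi_{T_0}(z)-\Phi_{T_0}(z_0)|\leqslant\tfrac12e^{\mu T_0}|z-z_0|+C .$$
\end{Prop}

\noindent\textbf{Proof of Proposition \ref{Prop:classical}:}
(i) By convexity, we may assume that $K$ is the limit of the averages of $V''$ over balls $B_j$ of radii $r_j\to\infty$. The average of $V_q$ over $q\in B_j$ belongs to $\cP$. Its Hessian at $x$ is the average of $V''$ over $B_j+x$, which equals $K+o(1)+O(|x|/r_j)$. So these functions converge locally uniformly to $\frac12\langle Kx,x\rangle$.

(ii) Fix $T_0$ with $\Gamma(T_0)\leqslant\frac14e^{\mu T_0}$. Let $y=q-q_0$ be the difference of the two trajectories. Then $\ddot y=-\nabla V(q_0+y)+\nabla V(q_0)$, so $|y|\leqslant C|z-z_0|$ on $[0,T_0]$. Let $K(t)$ be the projection onto $\cK$ of $\int_0^1(V^L)''(q_0+sy)\,ds$. By \eqref{average},
$$|\ddot y+K(t)y|\leqslant\eta(L)|y|+2ML .$$
Duhamel's formula gives $|(y,\dot y)(T_0)|\leqslant(\Gamma(T_0)+C\eta(L))|z-z_0|+CL$, with $C$ independent of $L$. It remains to fix $L$ large. \hfill$\Box$

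\medskip
By (i), for every solution $S(t)$ of \eqref{lin}, the operator $\widehat{S(t)}$ is, up to a phase, the propagator of a relaxed control.

\subsection{Growth of the moments}\label{sec:moments}

\begin{Prop}\label{Prop:moments}
Let $\mu>\lambda$ and let $k\geqslant1$ be an integer. There exists $C$ such that, for all $E$ and $z$, the propagator in \eqref{frame} satisfies
$$\|\tU_W(t)\phi\|_{\Sigma^k}\leqslant Ce^{k\mu t}\|\phi\|_{\Sigma^k},\qquad t\geqslant0 .$$
\end{Prop}

\noindent\textbf{Proof of Proposition \ref{Prop:moments}:}
Let $\gamma(x):=\pi^{-N/4}e^{-|x|^2/2}$ and $\cB\psi(z):=(2\pi)^{-N/2}(\psi,\cT_z\gamma)$. The map $\cB$ is an isometry into $L^2(\R^{2N})$, and it is continuous between the Schwartz spaces \cite{Folland}. Set
$$F(\psi,z_0):=\big\||z-z_0|^k\cB\psi\big\|_{L^2(dz)} .$$
We have $F(\cT_{z_0}\phi,z_0)=F(\phi,0)$. The Hermite expansion shows that $F(\phi,0)+\|\phi\|$ is equivalent to $\|\phi\|_{\Sigma^k}$.

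\textbf{Step 1: The kernel.}
Take $T_0$ from Proposition \ref{Prop:classical}, and write $U:=U_E(T_0)$, $\Phi:=\Phi_{T_0}$. The contraction $\mathbf U:=\cB U\cB^*$ has kernel $(2\pi)^{-N}(U\cT_z\gamma,\cT_{z'}\gamma)$. By Proposition \ref{Prop:frame}, $U\cT_z\gamma=\cT_{\Phi(z)}\gamma_{z}$, where $\gamma_z$ stays in a bounded subset of the Schwartz space that is independent of $E$ and $z$. Hence, for every $m$,
$$|\mathbf U(z',z)|\leqslant C_m\langle z'-\Phi(z)\rangle^{-m}.$$

\textbf{Step 2: Iteration.}
Let $w(z'):=|z'-\Phi(z_0)|^k$. Since $\Phi$ is Lipschitz, uniformly in $E$, the kernel of $w\mathbf U-\mathbf U\,(w\circ\Phi)$ is bounded by
$$C_m\langle z'-\Phi(z)\rangle^{k-m}\langle z-z_0\rangle^{k-1}.$$
The map $\Phi$ preserves Lebesgue measure, so Schur's test gives
$$F(U\psi,\Phi(z_0))\leqslant\|(w\circ\Phi)\cB\psi\|+C\|\langle z-z_0\rangle^{k-1}\cB\psi\| .$$
By Proposition \ref{Prop:classical}(ii) and Young's inequality,
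$$F(U\psi,\Phi(z_0))\leqslant e^{k\mu T_0}F(\psi,z_0)+C\|\psi\| .$$
We apply this inequality on successive intervals of length $T_0$. Since $\mu>0$, this proves the result when $t$ is a multiple of $T_0$. Estimate \eqref{Gronwall} covers the remaining times. \hfill$\Box$

\subsection{Proof of the theorem}\label{sec:proof2}

\textbf{Step 1: Proof of \eqref{speed}.}
For $\epsilon=0$, it follows from \eqref{frame} and Proposition \ref{Prop:moments} with $k=1$. The general case follows because $U_E(t)$ is unitary.

\textbf{Step 2: Proof of \eqref{lower}.}
Fix $\psi_0\in\cS\cap C^\infty_c(B(0,1))$ and set, for $\rho\geqslant8$,
$$\psi_f:=\sqrt{1-4\epsilon^2}\,\psi_0+2\epsilon\,\psi_0(\cdot-\rho e_1).$$
Both states have spread at most $C_0(1+\epsilon\rho)$, with $C_0=C_0(N)\geqslant1$. This is at most $R$ if $R\geqslant R_0:=6C_0$ and $\rho:=R/(2C_0\epsilon)$.

A ball of radius $\rho/4$ misses one of the two bumps, so the norm of $\psi_f$ outside it is at least $2\epsilon$. Let $\lambda<\mu'<\mu$. By Proposition \ref{Prop:moments}, the norm of $U_E(T)\psi_0$ outside $B(q(T),\rho/4)$ is at most $C(e^{\mu'T}/\rho)^k$. Thus $\|U_E(T)\psi_0-\psi_f\|<\epsilon$ forces $\epsilon\leqslant C(e^{\mu'T}/\rho)^k$, whence
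$$\mu'T\geqslant(1-1/k)\log(R/\epsilon)-C .$$
We conclude by taking $k$ large.

\textbf{Step 3: For $\psi_0\in\cS$ and $\epsilon<\sqrt2$, there exists $c>0$ such that}
\begin{equation}\label{squeeze}
\sigma_\epsilon(\widehat S\psi_0)\geqslant c\|S\|,\qquad S\in\Sp .
\end{equation}
For a unit vector $u\in\R^{2N}$ and $a\in\R$, let $\Pi_{u,a}$ be the spectral projector of $\langle u,Z\rangle$ on $[a-r,a+r]$. We have $\langle u,Z\rangle=\widehat O^{-1}x_1\widehat O$ for some orthogonal $O\in\Sp$, and the states $\widehat O\psi_0$ form a compact set. So we can fix $r>0$ such that $\|\Pi_{u,a}\psi_0\|\leqslant\frac12(1-\epsilon^2/2)$ for all $u$ and $a$.

Let $\phi\in\cS\cap\Sigma^1$ satisfy $\|\phi-\widehat S\psi_0\|\leqslant\epsilon$. Choose $u$ such that $v:=(S^{-1})^{\mathsf T}u$ has length $1/\|S\|$. Since $\langle u,Z\rangle\widehat S^{-1}=\widehat S^{-1}\langle v,Z\rangle$, there exists $a$ with $\|(\langle u,Z\rangle-a)\widehat S^{-1}\phi\|\leqslant\sigma(\phi)/\|S\|$. Therefore
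$$1-\frac{\epsilon^2}2\leqslant|(\widehat S^{-1}\phi,\psi_0)|\leqslant\|\Pi_{u,a}\psi_0\|+\frac{\sigma(\phi)}{r\|S\|},$$
which gives \eqref{squeeze}.

\textbf{Step 4: Proof of (ii).}
The upper bound follows from \eqref{speed}. For the lower bound, fix $\epsilon'\in(\epsilon,\sqrt2)$ and take a solution of \eqref{lin} with $\|S(T)\|\geqslant\frac12e^{\lambda T}$. Propositions \ref{Prop:relax} and \ref{Prop:classical}(i) give $E$ with $\|U_E(T)\psi_0-\widehat{S(T)}\psi_0\|\leqslant\epsilon'-\epsilon$. Then $\sigma_\epsilon(U_E(T)\psi_0)\geqslant\sigma_{\epsilon'}(\widehat{S(T)}\psi_0)\geqslant ce^{\lambda T}$. \hfill$\Box$

\section{Proof of Theorem \ref{thm:3}}

For a unitary operator $U$, let $\tau(U)\in[0,\infty]$ be the infimum of the $T$ such that $U$ is a strong limit of operators $U_{E_j}(t_j)$ with $t_j\leqslant T$. This \emph{cost} is lower semicontinuous for the strong topology, and $\tau(UU')\leqslant\tau(U)+\tau(U')$. Proposition \ref{Prop:relax} gives
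\begin{equation}\label{cost}
\tau(\tU_W(T))\leqslant T,\qquad\tau(g)=0\quad(g\in\HH).
\end{equation}
If $\|U\psi_0-\psi_f\|<\epsilon$, then $T_\epsilon(\psi_0,\psi_f)\leqslant\tau(U)$.

Metaplectic operators have logarithmic cost (Section \ref{sec:meta}), so we can afford to stretch the state up to a large anharmonic scale (Section \ref{sec:scales}). At that scale the potential is strong enough to print an arbitrary phase $f(x_1)$ almost instantly (Section \ref{sec:phase}). Each such operation costs a logarithm, so the number of operations must stay bounded as $R/\epsilon\to\infty$. This is achieved in Section \ref{sec:gates}, and we conclude in Section \ref{sec:proof3}. Except in the proof of (iii), $V$ is a trap satisfying the rank condition.

\subsection{The cost of metaplectic operators}\label{sec:meta}

\begin{Prop}\label{Prop:meta}
We have $\lambda>0$, and $\tau(\widehat S)\leqslant C(1+\log\|S\|)$ for every $S\in\Sp$.
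\end{Prop}

\noindent\textbf{Proof of Proposition \ref{Prop:meta}:}

\textbf{Step 1: $\cK$ contains a positive definite matrix.}
If not, separation of convex sets gives a symmetric $Q\geqslant0$, $Q\neq0$, with $\Tr(QK)\leqslant0$ on $\cK$. Let $X_t$ be a centered Gaussian vector with covariance $tQ$. By \eqref{average},
$$\frac d{dt}\mathbb E\,V^L(X_t)=\frac12\,\mathbb E\Tr\big(Q(V^L)''(X_t)\big)\leqslant C\eta(L).$$
Since $V$ is a trap, $\mathbb E\,V^L(X_t)\geqslant ct\Tr Q-C$, with $c$ independent of $L$. For $L$ large and $t\to\infty$, this is a contradiction.

\textbf{Step 2: The semigroup $\mathcal A$ generated by the $e^{tA_K}$, $t\geqslant0$, $K\in\cK$, is $\Sp$.}
The argument is classical \cite{Jurdjevic}. By Step 1 and convexity, the positive definite elements of $\cK$ have the same affine hull as $\cK$. They therefore satisfy the rank condition by themselves. For such $K$ the group $(e^{tA_K})_{t\in\R}$ is relatively compact, hence contained in $\overline{\mathcal A}$. As $\Sp$ is connected, $\overline{\mathcal A}=\Sp$.

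By Krener's theorem, the rank condition implies that $\mathcal A^{-1}$ has nonempty interior. So, for every $S\in\Sp$, the set $S\mathcal A^{-1}$ meets $\mathcal A$, and $S\in\mathcal A$. In particular $\mathcal A$ contains a matrix with spectral radius greater than $1$, so $\lambda>0$.

\textbf{Step 3: Conclusion.}
The function $S\mapsto\tau(\widehat S)$ is well defined and finite, by \eqref{cost} and Step 2. It is subadditive and lower semicontinuous. By Baire's theorem it is bounded on some open set, hence on every compact set. Write the polar decomposition $S=Oe^X$, with $O\in\Sp$ orthogonal, $X\in\mathfrak{sp}(2N,\R)$ symmetric and $\|X\|=\log\|S\|$. Then $S=O(e^{X/k})^k$ with $k:=1+\lfloor\|X\|\rfloor$, and all the factors lie in a fixed compact set. \hfill$\Box$

\subsection{Anharmonic scales and genericity}\label{sec:scales}

\begin{Prop}\label{Prop:scales}
There are arbitrarily large anharmonic scales.
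\end{Prop}

\noindent\textbf{Proof of Proposition \ref{Prop:scales}:}
Suppose not. For a unit vector $e$ and $h=|h|e$, let
$$D_h(x):=\frac{\Delta_h^2V(x)}{|h|^2}=\int_0^1\!\!\int_0^1\partial_e^2V(x+(s+s')h)\,ds\,ds' .$$
The identity $\Delta_{2h}^2=4\Delta_h^2+(4+\Delta_h)\Delta_h^3$ gives $\|D_{2h}-D_h\|_\infty\leqslant2|h|^{-1/10}$ for large $|h|$. So $D_{2^je}$ converges uniformly as $j\to\infty$. The limit is a constant $d(e)$, because $|\nabla D_h|\leqslant2M/|h|$.

The averages of $D_h$ and of $\partial_e^2V$ over a ball of radius $r$ differ by $O(|h|/r)$. Hence $\langle Ke,e\rangle=d(e)$ for all $K\in\cK$ and all $e$. So $\cK$ is a single point, which contradicts the rank condition. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:3}(iii):}
Consider the two conditions
\begin{itemize}
\item[(a)] $\cK$ has nonempty interior in the space of symmetric matrices;
\item[(b)] $\inf_{j\geqslant0}4^{-j}\|\Delta^3_{2^je_1}V\|_\infty>0$.
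\end{itemize}
Under (a), the span of the $A_K$, $K\in\cK$, contains $A_0$ and all the matrices whose only nonzero block is a symmetric lower left block. Two brackets with $A_0$ give the upper right blocks, and these two families generate $\mathfrak{sp}(2N,\R)$. So the rank condition holds. Under (b), $2^j$ is an anharmonic scale for every large $j$.

The set $\cK$ depends continuously on $V''\in L^\infty$ for the Hausdorff distance, and $|\Delta_h^3V|\leqslant2|h|^2\|V''\|_\infty$. Hence (a) and (b) are open conditions, and so is the condition of being a trap. It remains to see that (a) and (b) are each dense.

For (a), let $(K_i)$ be an affine basis of the symmetric matrices. Let $Y$ be smooth, homogeneous of degree $2$ for $|x|\geqslant1$, and equal there to $\frac12\langle K_ix,x\rangle$ on disjoint open cones. In the $i$-th cone, choose balls with radii tending to infinity along which the averages of $V''$ converge, say to $K'_i$. The set $\cK$ of $V+sY$ contains the matrices $K'_i+sK_i$. They form an affine basis for all but finitely many $s$.

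For (b), take $b\in C^\infty_c(B(0,1))$ with $b(0)=1$, and disjoint balls $B(a_j,2^{j+2})$. The function $Y:=\sum_{j\geqslant0}\pm4^jb(2^{-j}(\cdot-a_j))$ satisfies \eqref{AssV}, and $\Delta^3_{2^je_1}Y(a_j)=\mp4^j$. Choose each sign so that this number has the sign of $\Delta^3_{2^je_1}V(a_j)$. Then $V+sY$ satisfies (b) for every $s>0$. \hfill$\Box$

\medskip
If $V$ is homogeneous of degree $2$ outside a ball, then averaging over $B(tx,\sqrt t)$, $t\to\infty$, shows that $V''(x)\in\cK$ for $x$ outside that ball. So the examples given after Theorem \ref{thm:3} satisfy (a). By scaling, all their large scales are anharmonic.

\subsection{The cost of phases}\label{sec:phase}

\begin{Prop}\label{Prop:phase}
For every anharmonic scale $\ell$ and every $f\in C^\infty_c(\R,\R)$, there exists a unitary operator $U$ such that $\tau(U)\leqslant C\log\ell$ and
$$\|U\phi-e^{if(x_1)}\phi\|\leqslant C\ell^{-1/70}\big(1+\|f\|_{W^{2,1}}\big)\|\phi\|_{\Sigma^4},\qquad\phi\in\Sigma^4 .$$
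The constant $C$ depends only on $V$.
\end{Prop}

\noindent\textbf{Proof of Proposition \ref{Prop:phase}:}
Let $n:=\ell^{1/70}$. We may assume that $n$ is large and that $\|f\|_{L^1}\leqslant n$, since otherwise the identity operator is suitable. Take $a\in\R^N$ and a unit vector $e$ with $|\Delta^3_{\ell e}V(a)|\geqslant\ell^2n^{-7}$. For $L>0$ set $u_L(s):=\partial_e^2V(a+Lse)$, so that $|u_L|\leqslant M$.

\textbf{Step 1: We isolate one frequency.}
We have $\ell^{-2}\Delta^3_{\ell e}V(a)=\int u_\ell\,\kappa$, where $\kappa$ is a fixed difference of two hat functions. It is Lipschitz, compactly supported and of mean zero.

Let $\beta$ be a real even Schwartz function such that $\hat\beta$ is supported in $\{\frac12\leqslant|\xi|\leqslant2\}$ and $\sum_{j\in\mathbb Z}\hat\beta(2^j\xi)^2=1$ for $\xi\neq0$. With $\beta_j:=2^{-j}\beta(2^{-j}\cdot)$, we have $\|\kappa*\beta_j\|_{L^1}\leqslant C2^{-|j|}$ and $\kappa=\sum_j\kappa*\beta_j*\beta_j$ in $L^1$. Hence $n^{-7}\leqslant C\sum_j2^{-|j|}\|u_\ell*\beta_j\|_\infty$, and for some $j$
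$$c\,2^{|j|/2}n^{-7}\leqslant\|u_\ell*\beta_j\|_\infty\leqslant C .$$
Setting $L:=2^j\ell$ and $u:=u_L$, we get
\begin{equation}\label{L}
cn^{56}\leqslant L\leqslant Cn^{84},\qquad\|u*\beta\|_\infty\geqslant cn^{-7}.
\end{equation}

Let $\chi\geqslant0$ be an even Schwartz function with $\int\chi=1$, $\chi(0)>0$ and $\hat\chi$ supported in $[-1,1]$. Put $B:=n^{14}$, $\chi_B:=B^{-1}\chi(\cdot/B)$ and $G_\xi:=(e^{-i\xi\cdot}u)*\chi_B$. Then $u*(e^{i\xi\cdot}\chi_B)=e^{i\xi\cdot}G_\xi$. Taking Fourier transforms, one checks that
$$\beta=\frac B{2\pi\chi(0)}\int_{1/4\leqslant|\xi|\leqslant4}\beta*(e^{i\xi\cdot}\chi_B)\,d\xi .$$
We convolve this identity with $u$ and use \eqref{L} and $G_{-\xi}=\overline{G_\xi}$. We obtain $\xi\in[\frac14,4]$ such that $G:=G_\xi$ satisfies
\begin{equation}\label{m}
cn^{-21}\leqslant m:=\|G\|_\infty\leqslant M .
\end{equation}
After moving $a$ along the line $a+\R e$, we have $|G(0)|\geqslant m/2$. The spectrum of $G$ lies in $[-1/B,1/B]$, so $|G'|\leqslant m/B$ by Bernstein's inequality.

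\textbf{Step 2: A family of relaxed potentials.}
Let $w\in\C$ with $|w|\leqslant1$. Since $\hat\chi(B\xi)=0$, the function $(1+\Re(we^{i\xi b}))\chi_B(b)$ is a probability density. Hence
$$W_w:=\int_\R V_{a-Lbe}\,\big(1+\Re(we^{i\xi b})\big)\chi_B(b)\,db\ \in\cP .$$
The function $F_w(s):=L^{-2}W_w(Lse)$ satisfies $F_w(0)=F_w'(0)=0$, $|F_w''|\leqslant M$ and
$$F_w''(s)=(u*\chi_B)(s)+\Re\big(we^{i\xi s}G(s)\big).$$
We have $|G(s)-G(0)|\leqslant mn^{-14}|s|$. By \eqref{m}, $|F_0^{(4)}|\leqslant CB^{-2}\leqslant Cmn^{-7}$. The cubic Taylor terms cancel in $F_0(s)+F_0(-s)$. Therefore
\begin{equation}\label{cosine}
F_w(s)+F_0(-s)=-\xi^{-2}\,\Re\big(wG(0)e^{i\xi s}\big)+p_w(s)+O\big(mn^{-7}(1+s^4)\big),
\end{equation}
where $p_w(s):=F_0''(0)s^2+\xi^{-2}\Re\big(wG(0)(1+i\xi s)\big)$ has bounded coefficients.

\textbf{Step 3: The state expands through these potentials.}
Let $t_0:=\xi^3n/(L^2|G(0)|)$. By \eqref{m},
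\begin{equation}\label{t0}
c\leqslant t_0L^2\leqslant Cn/m\leqslant Cn^{22}.
\end{equation}
Now let $w$ be a continuous function on $[1/n,n]$ with $|w|\leqslant1$. Let $U_w$ be the propagator of the relaxed control $W_{w(t/t_0)}$ from $t=t_0/n$ to $t=t_0n$. Its cost is at most $t_0n\leqslant C$.

Take an orthogonal matrix $O$ with $Oe_1=e$, write $x=(x_1,x')$, and define the lens transform
$$(\mathcal L_t\phi)(Ox):=\rho^{-1/2}e^{ix_1^2/(2t)}\phi(x_1/\rho,x'),\qquad\rho=\rho(t):=Lt/t_0\in[L/n,Ln].$$
By \eqref{L} and \eqref{t0}, it is metaplectic over a matrix of norm at most $n^C$. By Proposition \ref{Prop:meta}, the operator $\cG_w:=\mathcal L_{t_0n}^{-1}U_w\mathcal L_{t_0/n}$ has cost at most $C\log\ell$. A direct computation shows that $\cG_w$ is the propagator, on the same interval, of
\begin{equation}\label{lens}
i\partial_t\phi=-\frac1{2\rho^2}\partial_1^2\phi-\frac12\Delta_{x'}\phi+W_{w(t/t_0)}\big(O(\rho x_1,x')\big)\phi .
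\end{equation}
Define
$$\Psi_{w,t}(s):=t_0L^2\int_{1/n}^{t/t_0}F_{w(r)}(rs)\,dr,\qquad\Psi_w:=\Psi_{w,t_0n}.$$
Then $\Psi_{w,t}'(0)=0$ and, by \eqref{t0}, $|\Psi_{w,t}''|\leqslant Cn^{25}$. Let $\Psi$ be any smooth real function with these two properties.

We insert $e^{-i(\Psi+\Psi_{w,t})(x_1)}\phi(x)$ into \eqref{lens}. The time derivative cancels the potential evaluated at $x'=0$. By \eqref{boundsP}, the rest of the potential is at most $M(\rho|x_1|+|x'|)|x'|$ in modulus. So the $L^2$ norm of the remainder is at most
$$C\big(\rho^{-2}n^{50}+1+\rho\big)\|\phi\|_{\Sigma^2}\leqslant CLn\|\phi\|_{\Sigma^2}.$$
The time interval has length at most $t_0n\leqslant Cn^{23}L^{-2}$. Duhamel's formula and \eqref{L} give
\begin{equation}\label{thin}
\big\|\cG_w\big(e^{-i\Psi(x_1)}\phi\big)-e^{-i(\Psi+\Psi_w)(x_1)}\phi\big\|\leqslant Cn^{-32}\|\phi\|_{\Sigma^2}.
\end{equation}

\textbf{Step 4: Conclusion.}
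Let $J\phi(x):=\phi(-x)$, a metaplectic operator. We apply \eqref{thin} twice: first with $w=0$ and $\Psi=0$, then with $\Psi=\Psi_0(-\,\cdot)$. This gives
$$\|\cG_wJ\cG_0J\phi-e^{i\Theta(x_1)}\phi\|\leqslant Cn^{-32}\|\phi\|_{\Sigma^2},\qquad\Theta(s):=-\Psi_w(s)-\Psi_0(-s).$$
We choose
$$w(r):=\frac{|G(0)|}{G(0)}\,\frac{\hat f(\xi r)}{\pi n},$$
which has modulus at most $1$. By \eqref{cosine}, the definition of $t_0$ and the bound $t_0L^2m\leqslant Cn$,
$$\Theta(s)=\frac1\pi\Re\int_{\xi/n}^{\xi n}\hat f(\zeta)e^{i\zeta s}d\zeta+p(s)+O\big(n\cdot n^{-7}\cdot n^5(1+s^4)\big).$$
Here $p$ is a real polynomial of degree at most $2$, with coefficients $O(n^{25})$. Since $|\hat f(\zeta)|\leqslant\|f\|_{W^{2,1}}\min(1,\zeta^{-2})$, the first term equals $f(s)+O(\|f\|_{W^{2,1}}/n)$.

The operator $e^{-ip(x_1)}$ is the product of a metaplectic operator and an element of $\HH$, and its cost is at most $C\log\ell$. So $U:=e^{-ip(x_1)}\cG_wJ\cG_0J$ has the required properties. \hfill$\Box$

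\subsection{A bounded number of operations is enough}\label{sec:gates}

A \emph{gate of size $\Lambda\geqslant2$} is an operator of one of the following types:
\begin{itemize}
\item $e^{i\theta}\cT_z$ with $|z|\leqslant\Lambda$, or $\widehat S$ with $\|S\|\leqslant\Lambda$;
\item $e^{if(x_1)}$ with $f\in C^\infty_c((-\Lambda,\Lambda),\R)$ and $\|f\|_{C^4}\leqslant\Lambda$.
\end{itemize}
Its inverse is a gate of the same size, and its norm on $\Sigma^4$ is at most $C\Lambda^4$. Permutations of the coordinates are gates, so we may also use phases $e^{if(x_k)}$. Let $\one$ be the indicator function of $[0,1)^N$.

\begin{Prop}\label{Prop:gates}
There exists $C=C(N)$ with the following property. If $\psi\in\cS$, $\|x\psi\|^2+\|\nabla\psi\|^2\leqslant R^2$ and $0<\epsilon\leqslant1/3$, then there is a product $\cG$ of at most $C$ gates of size $(R/\epsilon)^C$ such that $\|\cG\psi-\one\|\leqslant\epsilon$.
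\end{Prop}

\noindent\textbf{Proof of Proposition \ref{Prop:gates}:}
It is enough to obtain an error $C\epsilon$. Let $\nu:=\lceil R/\epsilon\rceil$, $d:=2\nu^2$ and $D:=d^N$. A small number $h>0$ is chosen in Step 4. Until then we use discontinuous phases.

The Fourier transform of $\one$ has squared $L^2$ norm $O(1/r)$ outside the ball of radius $r$. Hence, for every real quadratic form $Q$ with $|Q(p)|\leqslant|p|^2$,
\begin{equation}\label{quarter}
\|e^{-isQ(P)}\one-\one\|\leqslant Cs^{1/4},\qquad s>0 .
\end{equation}

\textbf{Step 1: Discretization.}
Project $\psi$ onto the functions that vanish outside $[-\nu,\nu)^N$ and are constant on the cubes of the grid of side $1/\nu$. By the Chebyshev and Poincar\'e inequalities, the error is at most $CR/\nu\leqslant C\epsilon$. We apply a dilation and a translation, raise the smallest coefficients to modulus $\epsilon/\sqrt D$, and normalize. Up to an error $C\epsilon$, the state becomes
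$$\sum_{j\in\{0,\dots,d-1\}^N}c_j\one(\cdot-j),\qquad\sum_j|c_j|^2=1,\qquad|c_j|^2\geqslant\frac{\epsilon^2}{2D}.$$

\textbf{Step 2: We line up the cubes.}
This step is void if $N=1$. Let $k\neq l$ be two coordinate indices, and let $b:\{0,\dots,D-1\}\to\mathbb Z$ satisfy $|b|\leqslant D$. Set $f(s):=b(\lfloor s\rfloor)s/h$ on $[0,D)$ and $f:=0$ elsewhere. For a constant $b_0$ we have
$$e^{-ihP_kP_l}e^{ib_0x_k/h}=e^{ib_0x_k/h}e^{-ib_0P_l}e^{-ihP_kP_l},$$
and $e^{-ib_0P_l}$ is the translation by $b_0e_l$. With \eqref{quarter} this gives, for $j\in\{0,\dots,D-1\}^N$,
$$e^{-if(x_k)}e^{-ihP_kP_l}e^{if(x_k)}\one(\cdot-j)=\one\big(\cdot-j-b(j_k)e_l\big)+O_{L^2}(h^{1/4}).$$
With $N-1$ such shears we replace $j_1$ by $j_1+dj_2+\dots+d^{N-1}j_N$. With $N-1$ more, we subtract from each of $j_2,\dots,j_N$ the corresponding base-$d$ digit of the new $j_1$. After relabelling, and up to an error $CDh^{1/4}$, the state is $\sum_{j=0}^{D-1}c_j\one(\cdot-je_1)$.

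\textbf{Step 3: We equalize the heights.}
Divide $[0,1)$ into intervals $J_0,\dots,J_{D-1}$ of lengths $m_j:=|c_j|^2$. Let $s\mapsto m_js+a_j$ map $[j,j+1)$ onto $J_j$, so that $|a_j|\leqslant D$. Set
$$q_j(s):=\frac{(m_j-1)s^2+2a_js}{2h},\qquad\tilde q_j(s):=\frac{(m_j-1)(s-a_j)^2}{2m_jh}+\frac{2a_js-a_j^2}{2h}.$$
The lens and Galilean invariances of the free equation give the exact identity, for $\varphi\in L^2(\R)$,
$$e^{-ihP^2/2}(e^{iq_j}\varphi)(s)=\frac{e^{i\tilde q_j(s)}}{\sqrt{m_j}}\,\big(e^{-ihP^2/(2m_j)}\varphi\big)\Big(\frac{s-a_j}{m_j}\Big).$$
Let $f_1:=q_j$ on $[j,j+1)$ and $f_2:=-\tilde q_j-\arg c_j$ on $J_j$, both extended by $0$. By \eqref{quarter}, the operator $e^{if_2(x_1)}e^{-ihP_1^2/2}e^{if_1(x_1)}$ maps $c_j\one(\cdot-je_1)$ to the indicator function of $J_j\times[0,1)^{N-1}$, up to an error $C|c_j|(h/m_j)^{1/4}\leqslant Ch^{1/4}$. Summing over $j$, we obtain $\one$ up to an error $CDh^{1/4}$.

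\textbf{Step 4: Smoothing.}
Each phase used above is supported in $[0,D]$ and is piecewise polynomial of degree at most $2$. It has at most $D+1$ break points $s_i$, and its coefficients are at most $\nu^C/h$. We multiply it by $\prod_i\big(1-\vartheta((s-s_i)/h)\big)$, where $\vartheta\in C^\infty_c((-1,1),[0,1])$ equals $1$ near $0$. The result is a gate of size $(\nu/h)^C$.

Up to the errors already counted, each phase acts on a function that is bounded by $1$ and supported in $[0,D]^N$. So the smoothing adds an error at most $C(hD^N)^{1/2}$. We take $h:=\nu^{-C}$ with $C$ large. Since $\epsilon\geqslant1/\nu$, the total error is at most $C\epsilon$. \hfill$\Box$

\subsection{Proof of the main result}\label{sec:proof3}

\noindent\textbf{Proof of Theorem \ref{thm:3}(i) and (ii):}
The first two claims of (i) are contained in Propositions \ref{Prop:meta} and \ref{Prop:scales}.

Let $\sigma(\psi_0),\sigma(\psi_f)\leqslant R$. The elements of $\HH$ have zero cost, so we may assume that both states satisfy the hypothesis of Proposition \ref{Prop:gates}. Going from $\psi_0$ to $\one$ and then from $\one$ to $\psi_f$, we get a product $\cG=\cG_k\cdots\cG_1$ of $k\leqslant C$ gates of size $(R/\epsilon)^C$, with $\|\cG\psi_0-\psi_f\|\leqslant2\epsilon$.

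Let $\ell\geqslant R/\epsilon$ be an anharmonic scale. If $\cG_i$ is a phase, let $U_i$ be the operator given by Proposition \ref{Prop:phase}; otherwise let $U_i:=\cG_i$. By Propositions \ref{Prop:meta} and \ref{Prop:phase}, the product $U:=U_k\cdots U_1$ satisfies $\tau(U)\leqslant C\log\ell$.

Let $\phi$ be the spectral projection of $\psi_0$ onto $\{|x|^2-\Delta\leqslant(R/\epsilon)^2\}$. Then $\|\phi-\psi_0\|\leqslant\epsilon$ and $\|\phi\|_{\Sigma^4}\leqslant C(R/\epsilon)^4$. By unitarity and the bound for gates on $\Sigma^4$,
$$\|(U-\cG)\phi\|\leqslant\sum_{i=1}^k\|(U_i-\cG_i)\cG_{i-1}\cdots\cG_1\phi\|\leqslant(R/\epsilon)^C\ell^{-1/70}.$$
This is at most $\epsilon$ if $\ell\geqslant(R/\epsilon)^{C'}$ with $C'$ large. Then $\|U\psi_0-\psi_f\|\leqslant5\epsilon$. Replacing $\epsilon$ by $\epsilon/6$ proves (i).

For (ii), choose $\ell\in[r,r^2]$ with $r:=(R/\epsilon)^{C''}$ and $C''$ large. \hfill$\Box$

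\medskip
\noindent\textbf{Proof of Corollary \ref{cor:1D}:}
Step 1 in the proof of Proposition \ref{Prop:meta} holds for every trap, so $k_+>0$. If $k_-=k_+$, then \eqref{lin} is a harmonic oscillator and $\lambda=0$. By \eqref{lower}, $\mathbf T(R,\epsilon)/\log R\to\infty$.

If $k_-<k_+$, then condition (a) of Section \ref{sec:scales} holds, and so does the rank condition. Theorem \ref{thm:3}(i), applied with $R=\epsilon\ell^{1/C}$ along a sequence of anharmonic scales, shows that the lower limit is finite. By density, it also shows that $T_\epsilon(\psi_0,\psi_1)<\infty$ for all $\psi_0,\psi_1\in\cS$.

The dilation $\mathcal D_r\psi:=r^{-1/2}\psi(\cdot/r)$ is metaplectic over a matrix of norm $e^{|\log r|}$. If $\|U_E(T)\psi_0-\mathcal D_r\psi_1\|<\epsilon$, then \eqref{squeeze} and \eqref{speed} give, for every $\mu>\lambda$,
$$ce^{|\log r|}\leqslant\sigma_{2\epsilon}(\mathcal D_r\psi_1)\leqslant\sigma_\epsilon(U_E(T)\psi_0)\leqslant Ce^{\mu T}.$$
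This is the lower bound.

Conversely, $\Gamma(t)\geqslant e^{\lambda t}$. So some solution of \eqref{lin} has norm exactly $e^{|\log r|}$ at a time $t\leqslant(|\log r|+1)/\lambda$. Two matrices of $\Sp(2,\R)$ with the same norm differ by a rotation on each side, and rotations have bounded cost. Hence $\tau(\mathcal D_r)\leqslant|\log r|/\lambda+C$, and
$$T_\epsilon(\psi_0,\mathcal D_r\psi_1)\leqslant T_\epsilon(\psi_0,\psi_1)+\tau(\mathcal D_r)\leqslant\frac{|\log r|}\lambda+C .$$
\hfill$\Box$

\end{document}
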